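\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{sat*}{Theorem}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{bem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CH}{\mathcal H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title{Hyperplane Cuts and Free Kleinian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pankka and Souto that a torsion free Kleinian group, finitely generated or not, is free if its limit set has Hausdorff dimension $<1$. The proof only needs the critical exponent to be $<1$.
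\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following result from \cite{PS}:

\begin{sat}[Pankka--Souto]\label{main-dim}
A non-elementary, torsion free, discrete subgroup $\Gamma$ of $\Isom_+(\BH^n)$ whose limit set satisfies $\dim_\CH(\Lambda_\Gamma)<1$ is free.
\end{sat}

Fix a point $o\in\BH^n$ and write $|g|=d(o,go)$ for $g\in\Isom(\BH^n)$. The \emph{critical exponent} $\delta_\Gamma$ of a discrete group $\Gamma$ is the infimum of those $\sigma>0$ for which $\sum_{g\in\Gamma}e^{-\sigma|g|}$ converges. By a theorem of Bishop and Jones \cite{BJ}, valid in all dimensions \cite[Theorem 1.2.1]{DSU}, the critical exponent of a non-elementary discrete group is the Hausdorff dimension of its conical limit set. In particular $\delta_\Gamma\le\dim_\CH(\Lambda_\Gamma)$, and Theorem \ref{main-dim} is a special case of the statement that we actually prove:

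\begin{sat}\label{main-exp}
Every torsion free discrete group $\Gamma\subset\Isom(\BH^n)$ with $\delta_\Gamma<1$ is free.
\end{sat}

The hypothesis here is weaker, since there are groups of arbitrarily small critical exponent whose limit set is the whole sphere \cite{Patterson}.

For finitely generated groups, Theorem \ref{main-dim} is a consequence of work of Kulkarni \cite{Kulkarni}, and Theorem \ref{main-exp} was recently proved, in all proper CAT$(-1)$ spaces, by Liu and Wang \cite{LW}; see also Hou \cite{Hou}. These results show that $\Gamma$ is locally free. The difficulty is to pass from locally free to free, and indeed \cite{PS} contains non-free, locally free Kleinian groups whose limit sets are Cantor sets of dimension at most $1+\epsilon$. Pankka and Souto overcome it by showing that certain increasing chains of subgroups stabilize. They use the natural map of Besson, Courtois and Gallot to produce $2$-complexes of bounded area, replace these by harmonic maps from Riemannian polyhedra, prove a bounded diameter lemma, and treat cusps by an additional argument.

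We keep the reduction to chains of subgroups, as well as the idea of comparing a globally finite quantity with what is seen from one point in the thick part. The analysis is replaced by a count of pairs of orbit points, and cusps need no separate treatment. Besides elementary hyperbolic geometry and combinatorial group theory, the proof of Theorem \ref{main-exp} uses only the Margulis lemma and Stallings' theorem on ends.

The idea is as follows. Draw a Cayley graph of a subgroup $G\subset\Gamma$ in the ball model. Since $\delta_G<1$, the edges with any given label have finite total Euclidean length, so almost every Euclidean hyperplane meets only finitely many of them. Estimates of this kind for edge lengths go back to Floyd \cite{Floyd}, and their summability is also the basis of \cite{LW,Hou}. What we add is that, {\em if $G$ is not finitely generated, then for any finite set of labels some hyperplane separates the orbit without crossing a single edge with one of these labels}. To find it, we center the ball at a point of the thick part which lies between two orbit points and is far from the orbit. The product of the total lengths of the edges in two opposite caps of the ball is then controlled by a tail of the convergent series $\sum(1+|g|)e^{-|g|}$. Hence in one of the caps the edges are too short to meet every hyperplane of a parallel family.

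Section \ref{sec:alg} contains a criterion for freeness in terms of almost invariant sets. In Section \ref{sec:thm} we use it to reduce Theorem \ref{main-exp} to a geometric statement, Proposition \ref{cuts-exist}. The latter is prepared in Section \ref{sec:geom} and proved in Section \ref{sec:prop}.

\section{Algebraic preliminaries}\label{sec:alg}

The material in this section is classical in substance. We use Grushko's theorem, the Kurosh subgroup theorem and normal forms in HNN-extensions, for which see \cite[Chapter IV]{LS}.

A subset $A$ of a group $G$ is \emph{almost invariant} if $As\setminus A$ is finite for every $s\in G$. Equivalently, the symmetric difference $As\mathbin{\triangle}A$ is finite for every $s$ in some generating set. A \emph{cut} is an almost invariant set other than $\emptyset$ and $G$. We call it \emph{essential} if both $A$ and $G\setminus A$ are infinite.

\begin{sat*}[Stallings \cite{Stallings}]
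A finitely generated torsion free group with an essential cut is either infinite cyclic or a free product of two non-trivial groups.
\end{sat*}

\subsection{Cuts and free factors}
We need the relative form of this theorem (see Swan \cite{Swan} and Swarup \cite{Swarup}), which can be quickly deduced from it.

\begin{lem}\label{relative}
Let $G$ be finitely generated and torsion free, and let $H\subset G$ be a non-trivial subgroup. If $G$ has a cut $A$ with $AH=A$, then $H$ lies in a proper free factor of $G$.
\end{lem}

\begin{proof}
The HNN-extension $P=\langle G,\tau\mid \tau h=h\tau\ \text{for all}\ h\in H\rangle$ is finitely generated and torsion free. If $p\in P$ is written as a reduced word $g_0\tau^{\pm1}g_1\cdots\tau^{\pm1}g_m$ with $m\ge0$, then the coset $g_0H$ depends only on $p$. This coset is unchanged when $p$ is multiplied on the right by $\tau^{\pm1}$ and, provided that $p\notin G$, also when $p$ is multiplied on the right by an element of $G$. The set $\hat A$ of those $p$ for which $g_0H\subset A$ therefore satisfies
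\[
\hat A\tau=\hat A\qquad\text{and}\qquad \hat As\mathbin{\triangle}\hat A=As\mathbin{\triangle}A\quad\text{for } s\in G.
\]
Thus $\hat A$ is a cut of $P$, and it is essential because it is $\tau$-invariant.

The subgroup $H\times\langle\tau\rangle$ of $P$ is not cyclic and has non-trivial center. So Stallings' theorem gives a non-trivial splitting $P=P_1*P_2$, and by Kurosh's theorem we may assume, after conjugating and relabeling the factors, that $H\times\langle\tau\rangle\subset P_1$. Again by Kurosh's theorem, $G\cap P_1$ is a free factor of $G$. It contains $H$, and it is proper because $G$ and $\tau$ generate $P$.
\end{proof}

\subsection{A criterion for freeness}
The next proof is Higman's chain argument \cite{Higman}; compare \cite{Swan} and \cite[Section 2]{PS}.

\begin{prop}\label{criterion}
A countable torsion free group $\Gamma$ is free if every subgroup $G\subset\Gamma$ has the following two properties:
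\begin{itemize}
\item[(a)] If $G$ is not cyclic, then it has an essential cut.
\item[(b)] If $G$ is not finitely generated, then for every finitely generated subgroup $H\subset G$ there is a cut $A$ of $G$ with $AH=A$.
\end{itemize}
\end{prop}

\begin{proof}
By (a) and Stallings' theorem, a finitely generated non-cyclic subgroup of $\Gamma$ is a non-trivial free product. The factors have smaller rank by Grushko's theorem. By induction on the rank, all finitely generated subgroups of $\Gamma$ are free.

Call a finitely generated subgroup \emph{stable} if it is a free factor of every finitely generated subgroup of $\Gamma$ which contains it. We claim that every non-trivial finitely generated subgroup $H_0$ lies in a stable one. If not, we build a chain $H_0\subsetneq H_1\subsetneq\cdots$ of finitely generated subgroups as follows. Since $H_i$ is not stable, there is a finitely generated $L\supset H_i$ of which it is not a free factor. Let $H_{i+1}$ have minimal rank among the free factors of $L$ containing $H_i$. Then $H_{i+1}\ne H_i$, and $H_i$ lies in no proper free factor of $H_{i+1}$.

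The union $G=\bigcup H_i$ is not finitely generated, so by (b) it has a cut $A$ with $AH_0=A$. As $AG\neq A$, there is an $i$ with $AH_i=A$ and $AH_{i+1}\ne A$. Choose $a\in A$ with $aH_{i+1}\not\subset A$. Then $a^{-1}A\cap H_{i+1}$ is a cut of $H_{i+1}$ which is invariant under right multiplication by $H_i$. This contradicts Lemma \ref{relative}, and the claim is proved.

Since $\Gamma$ is countable, the claim lets us write it as the union of stable subgroups $G_1\subset G_2\subset\cdots$. Each $G_i$ is a free factor of the free group $G_{i+1}$, so there are nested free bases of the groups $G_i$. Their union is a free basis of $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{main-exp}}\label{sec:thm}

All of the geometry is contained in the following statement, which occupies the remaining two sections:

\begin{prop}\label{cuts-exist}
Every torsion free discrete group $G\subset\Isom(\BH^n)$ with $\delta_G<1$ has properties {\rm(a)} and {\rm(b)} of Proposition \ref{criterion}.
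\end{prop}

\begin{proof}[Proof of Theorems \ref{main-exp} and \ref{main-dim}]
Let $\Gamma$ be as in Theorem \ref{main-exp}. It is countable, and each of its subgroups $G$ is discrete and torsion free with $\delta_G\le\delta_\Gamma<1$. By Propositions \ref{cuts-exist} and \ref{criterion}, $\Gamma$ is free. Theorem \ref{main-dim} follows because there $\delta_\Gamma\le\dim_\CH(\Lambda_\Gamma)<1$.
\end{proof}

\section{Hyperplanes and thick points}\label{sec:geom}

From now on $G\subset\Isom(\BH^n)$ is discrete and torsion free with $\delta_G<1$. We use the last condition only through
\begin{equation}\label{eq:sum}
\sum_{g\in G}(1+|g|)\,e^{-|g|}<\infty.
\end{equation}

Note first that {\em elementary subgroups of $G$ are cyclic}. Indeed, an elementary discrete group, that is, one with at most two limit points, is virtually $\BZ^k$ for some $k$, and it is parabolic if $k\ge 2$ \cite[Chapter 5]{Ratcliffe}. A parabolic $\BZ^2$ acts by Euclidean isometries on the horosphere through $o$. Its non-trivial elements $v$ thus satisfy $|v|\le2\log\norm v+\mathrm{const}$, where $\norm{v}$ is the usual norm on $\BZ^2$. Since $\sum\norm v^{-2}$ diverges, \eqref{eq:sum} forces $k\le1$, and torsion free virtually cyclic groups are cyclic.

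\subsection{Cutting with hyperplanes}
Given $x\in\BH^n$, identify $\BH^n$ with the Poincar\'e ball in $(\BR^n,\norm\cdot)$ in such a way that $x$ is the origin. For all $p,q\in\BH^n$ we then have
\begin{equation}\label{eq:visual}
\norm{p-q}\le 2\pi\, e^{-d(x,[p,q])},
\end{equation}
where $[p,q]$ is the hyperbolic segment. To see this, let $y$ be the point of $[p,q]$ closest to $x$ and set $r=d(x,y)$. The law of cosines gives $\cosh d(x,z)\ge\cosh r\cosh d(y,z)$ for $z\in[p,q]$. The Euclidean length element at $z$ is the hyperbolic one divided by $1+\cosh d(x,z)$. So $[p,q]$ has Euclidean length at most $\int_\BR(\cosh r\cosh u)^{-1}\,du=\pi/\cosh r\le 2\pi e^{-r}$.

Now let $f\colon\BR^n\to\BR$ be a linear function of norm $1$, and set
\[
A_t=\{h\in G\mid f(ho)>t\}.
\]

\begin{lem}\label{coarea}
For all $s\in G$ and $t_0\in\BR$,
\[
\int_{t_0}^\infty\#(A_ts\setminus A_t)\,dt\le 2\pi e^{|s|}\sum_{h\in A_{t_0}}e^{-d(x,ho)}.
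\]
In particular, $A_t$ is almost invariant for almost every $t$.
\end{lem}

\begin{proof}
The integrand counts those $h\in G$ with $f(hso)\le t<f(ho)$. For $t\ge t_0$ they all belong to $A_{t_0}$. The values of $t$ for which a given $h$ is counted form an interval of length at most $\norm{ho-hso}$, and by \eqref{eq:visual} this is at most $2\pi e^{|s|-d(x,ho)}$. This proves the inequality. Its right side is finite by \eqref{eq:sum}, because $d(x,ho)\ge|h|-d(x,o)$. As $G$ is countable, the last assertion follows.
\end{proof}

\subsection{A lemma about the thick part}
For $\mu>0$ consider the $G$-invariant open set
\[
T=\{z\in\BH^n\mid d(z,hz)<\mu\ \text{for some}\ h\in G\setminus\{1\}\}.
\]
By the Margulis lemma we can fix $\mu>0$, depending only on $n$, such that every connected component of $T$ has elementary stabilizer in $G$; see \cite[Section 3]{Bowditch}. In our situation these stabilizers are cyclic. The next lemma is a version of the standard fact that a group is finitely generated if the thick part of its convex core is compact \cite{Bowditch}.

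\begin{lem}\label{thick}
If $G$ is not finitely generated, then for every $R>0$ there are $g\in G$ and $x\in[o,go]$ with $x\notin T$ and $d(x,Go)\ge R$.
\end{lem}

\begin{proof}
Let $B$ be the open ball of radius $R$ about $o$. The set $T\cap B$ is covered by the finitely many convex subsets $\{z\mid d(z,hz)<\mu\}$ of $T$ with $h\ne1$ and $|h|<2R+\mu$. Hence only finitely many components $T_1,\dots,T_m$ of $T$ meet $B$. Put $W=B\cup T_1\cup\dots\cup T_m$, and note that a component of $T$ which meets $W$ is one of the $T_i$.

If $hW$ meets $W$, then either $hB$ meets $B$ or $hT_i=T_j$ for some $i,j$. The set of all such $h\in G$ is thus the union of a finite set and finitely many cosets of cyclic groups. It generates a finitely generated subgroup $K\ne G$, and $hW\cap KW=\emptyset$ whenever $h\notin K$.

Take $g\in G\setminus K$. The segment $[o,go]$ starts in the open set $KW$ and ends outside it, so it contains a point $x$ of the boundary of $KW$. This point lies in no translate $hW$, since each translate is open and is either contained in $KW$ or disjoint from it. In particular $d(x,Go)\ge R$. If $x$ belonged to a component $T'$ of $T$, then the open set $T'$ would meet $kW$ for some $k\in K$. It would then be contained in $kW$, which is impossible as $x\notin KW$.
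\end{proof}

\section{Proof of Proposition \ref{cuts-exist}}\label{sec:prop}

We recall the statement.

\begin{named}{Proposition \ref{cuts-exist}}
Every torsion free discrete group $G\subset\Isom(\BH^n)$ with $\delta_G<1$ has properties {\rm(a)} and {\rm(b)} of Proposition \ref{criterion}.
\end{named}

\begin{proof}
(a) If $G$ is not cyclic, then it is not elementary, so it has two distinct limit points $\xi$ and $\eta$. Center the ball model at $o$ and choose $f$ with $f(\eta)<f(\xi)$. For $t$ strictly between these values, both $A_t$ and its complement are infinite. By Lemma \ref{coarea}, almost every such $t$ yields an essential cut.

\medskip
(b) Let $S=S^{-1}$ be a finite generating set of $H$. Let $R\ge2$ be a large number, to be chosen below, and take $g$ and $x$ from Lemma \ref{thick}. Center the ball model at $x$. Then $[o,go]$ lies on a diameter, and we let $f$ be the linear coordinate along it. The numbers $f(o)$ and $f(go)$ have opposite signs and absolute value at least $\tanh(R/2)>3/4$. Set
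\[
U_\pm=\{h\in G\mid \pm f(ho)>1/2\}\qquad\text{and}\qquad m_\pm=\sum_{h\in U_\pm}e^{-d(x,ho)}.
\]
We claim that there is a constant $N$, depending only on $n$, with
\begin{equation}\label{eq:pairs}
m_+m_-\le\epsilon(R):=N\sum_{\gamma\in G,\ |\gamma|\ge2R-4}(1+|\gamma|)\,e^{-|\gamma|}.
\end{equation}

Let $(a,b)\in U_+\times U_-$ and put $\gamma=a^{-1}b$. Since $\norm{ao-bo}>1$, inequality \eqref{eq:visual} gives $d(x,[ao,bo])<\log(2\pi)<2$. Both $ao$ and $bo$ are at distance at least $R$ from $x$, and therefore
\[
2R-4\le|\gamma|=d(ao,bo)\le d(x,ao)+d(x,bo).
\]
So the pair $(a,b)$ contributes at most $e^{-|\gamma|}$ to the product $m_+m_-$.

It remains to count the pairs giving a fixed $\gamma$. Such a pair is determined by $a$, and the point $a^{-1}x$ lies in the $2$-neighborhood of $[o,\gamma o]$. This neighborhood is covered by at most $1+|\gamma|$ balls of radius $3$. Because $x\notin T$, distinct elements $a$ give points $a^{-1}x$ at distance at least $\mu$ from each other. A ball of radius $3$ contains at most $N=N(n)$ such points. Hence there are at most $N(1+|\gamma|)$ pairs, and \eqref{eq:pairs} follows.

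By \eqref{eq:sum}, $\epsilon(R)\to0$ as $R\to\infty$, so we can choose $R$ from the outset with $2\pi\sqrt{\epsilon(R)}\sum_{s\in S}e^{|s|}<1/4$. Replacing $f$ by $-f$ if necessary, we have $m_+\le\sqrt{\epsilon(R)}$. As $A_{1/2}=U_+$, Lemma \ref{coarea} now gives
\[
\int_{1/2}^{3/4}\ \sum_{s\in S}\#(A_ts\setminus A_t)\,dt\le2\pi m_+\sum_{s\in S}e^{|s|}<\frac14.
\]
The integrand is at least $1$ wherever it is not zero, so it vanishes for a set of $t\in(1/2,3/4)$ of positive measure. By Lemma \ref{coarea} we can pick $t$ in this set such that $A=A_t$ is almost invariant. Then $As\subset A$ for all $s\in S$, which means that $AH=A$. Finally, $A$ contains exactly one of the elements $1$ and $g$, so it is a cut.
\end{proof}

\end{document}
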